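# Inner rank from the Dyson equation: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Mai and Speicher show that the inner rank of a Hermitian linear pencil is determined by the atom at zero of the associated matrix-valued semicircular element. For integer pencils, they show that one approximate value of the Cauchy transform decides fullness. We prove both results, with their constants, from the matrix Dyson equation by elementary linear algebra. The key fact is that, for a pencil of inner rank $r$, the product of the $r$ smallest eigenvalues of the Dyson solution is bounded. For integer pencils the bound is $1$. The proof also gives the optimal regularity exponent at zero, and shows that their algorithm already computes the exact rank.

## 1. Introduction

### Setting

Let $a_1,\dots,a_n\in M_N(\mathbb C)$ be Hermitian. We exclude the trivial case in which they are all zero. The *inner rank* $r$ of $A=\sum_\ell a_\ell x_\ell$ is the least integer such that $A$ is the product of an $N\times r$ and an $r\times N$ matrix over $\mathbb C\langle x_1,\dots,x_n\rangle$. Put
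$$d=N-r,\qquad \eta(b)=\sum_\ell a_\ell b a_\ell,\qquad K=\|\eta(1)\|.$$
Let $s_1,\dots,s_n$ be free standard semicircular elements in a tracial $W^*$-probability space $(\mathcal M,\tau)$. Let $\mu$ be the distribution of $S=\sum_\ell a_\ell\otimes s_\ell$ with respect to $\frac1N\operatorname{Tr}\otimes\tau$. For $y>0$ put
$$\theta(y)=\int\frac{y^2}{y^2+t^2}\,d\mu(t).$$

For $b\in M_N(\mathbb C)$ with $\operatorname{Im}b>0$, let $G(b)=(\mathrm{id}\otimes\tau)[(b-S)^{-1}]$, so that $\operatorname{Im}G(b)<0$. The only non-elementary result we use is the standard Dyson equation [Sp, Theorem 4.1.12]:
$$G(b)=\bigl(b-\eta(G(b))\bigr)^{-1}.\tag{D}$$

### The result of Hoffmann, Mai and Speicher

The main result of [HMS] has a structural part and an algorithmic part.

**Theorem A** ([HMS, Theorem 4.3]). *We have $\mu(\{0\})=d/N$. In particular, this mass is a multiple of $1/N$. Moreover, $\mu$ is of regular type: there are $c\ge0$ and $\beta\in(0,1]$ such that $\mu([-y,y]\setminus\{0\})\le cy^\beta$ for all small $y>0$.*

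For $0<\delta<2$ put
$$y_\delta=(4eK)^{1/2-1/\delta}\Bigl(\frac{\delta}{2e}\Bigr)^{1/2}.$$

**The algorithm.** Let $y=y_{1/(2N)}$. Starting from $u=-i1$, iterate $u\mapsto(iy-\eta(u))^{-1}$ until
$$\|iy-u^{-1}-\eta(u)\|<\frac{y}{4N+1}.$$
Return $\tilde\theta=-\frac yN\operatorname{Im}\operatorname{Tr}u$.

**Theorem B** ([HMS, Corollary 4.9 and Algorithm 1]). *Let the $a_\ell$ have integer entries. If $\mu(\{0\})=0$, then $\theta(y_\delta)\le\delta$ for $0<\delta<2$. The algorithm always terminates, and $r=N$ if and only if $\tilde\theta<3/(4N)$.*

### Previous proofs

In [HMS], Theorem A is assembled from three results:

- the algebraicity of the Cauchy transform, with its consequence for Novikov–Shubin invariants (Shlyakhtenko–Skoufranis [SS]);
- the strong Atiyah property, also from [SS];
- the rank theorem of Mai–Speicher–Yin [MSY], from their realization of the free field by unbounded operators.

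Theorem B uses Theorem A and two theorems of Mai and Speicher [MS]. One expresses the Fuglede–Kadison determinant of $S$ through Gurvits' capacity of $\eta$. The other sharpens a bound of [GGOW] and says that a full integer pencil has capacity at least $1$. Termination comes from the Earle–Hamilton theorem, following [HRS].

Kargin has since given an elimination argument for algebraicity [K1, K2] and a new proof of the determinant–capacity formula [K3]. The papers [K1, K2] take the rank formula as an input. I know of no earlier proof of Theorems A and B that avoids this machinery.

### What is new

We prove the following sharper statement directly. None of the results just listed is used.

**Theorem.**

1. *There is a constant $C$, depending only on the $a_\ell$, such that for $0<y\le\sqrt K$,*
$$0\le N\theta(y)-d\le (r+2)^2K\,(Cy/K)^{2/(r+1)}.$$
2. *If the $a_\ell$ have entries in $\mathbb Z[i]$, one may take $C=1$. In this case, for $0<y<\sqrt K$,*
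$$\theta(y)-\frac dN\le\frac{\log(4K)}{\log(K/y^2)}.$$
*In particular, $\theta(y_\delta)\le d/N+\delta/2$ for $0<\delta\le1$.*
3. *For such $a_\ell$ the algorithm terminates, and $-\frac14<N\tilde\theta-d<\frac12$.*

**Deduction of Theorems A and B.** By dominated convergence, $\theta(y)\to\mu(\{0\})$ as $y\downarrow0$. So part 1 gives $\mu(\{0\})=d/N$. The integrand of $\theta$ is at least $\frac12$ on $[-y,y]$, so
$$\mu([-y,y]\setminus\{0\})\le2\bigl(\theta(y)-d/N\bigr).$$
This proves Theorem A with $\beta=2/(r+1)$.

The first claim of Theorem B follows from part 2 when $\delta\le1$, and from $\theta\le1$ otherwise. By part 3, $N\tilde\theta<\frac12$ if $d=0$, and $N\tilde\theta>\frac34$ if $d\ge1$. ∎

The theorem also settles two points left open in [HMS, Section 2]. The regularity parameters of integer pencils are now explicit. A single run of the algorithm gives the exact rank, since $d$ is the integer nearest to $N\tilde\theta$.

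The exponent $2/(r+1)$ is optimal, because there are full pencils of size $r$ whose density behaves like $|t|^{-(r-1)/(r+1)}$ at zero [KR, K2]. Those papers determine the exact exponent for variance profiles and for full pencils in two variables, respectively.

Sections 2 and 3 contain the whole proof of Theorem A. Sections 4 and 5 add what is needed for Theorem B.

## 2. Preliminaries

### Null pairs

Call a pair of subspaces $U,V\subseteq\mathbb C^N$ *null* if $v^*a_\ell u=0$ for all $u\in U$, $v\in V$ and all $\ell$. The next lemma is due to Cohn and to Fortin–Reutenauer; see [FR]. For pencils without constant term it has a very short proof.

**Lemma 1.** *The maximum of $\dim U+\dim V$ over null pairs is $2N-r=N+d$.*

*Proof.* Let $(U,V)$ be null, and let $P,Q$ be the orthogonal projections onto $U^\perp,V^\perp$. Then $A=AP+QA(1-P)$, so
$$r\le\operatorname{rank}P+\operatorname{rank}Q=2N-\dim U-\dim V.$$

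Conversely, write $A=XY$ with inner size $r$. Let $X_0,Y_0$ be the constant terms of $X,Y$, and let $X_\ell,Y_\ell$ be their coefficients of $x_\ell$. Then
$$X_0Y_0=0,\qquad a_\ell=X_\ell Y_0+X_0Y_\ell.$$
By the second identity, $(\ker Y_0,\ker X_0^*)$ is null. By the first, $\operatorname{rank}X_0+\operatorname{rank}Y_0\le r$. So the dimensions of this pair add up to at least $2N-r$. ∎

### The Dyson equation in the eigenbasis of its solution

Fix $y>0$ and put
$$W=iG(iy)=(\mathrm{id}\otimes\tau)\bigl[(y-iS)(y^2+S^2)^{-1}\bigr].$$
The family $(-s_\ell)$ has the same joint distribution as $(s_\ell)$, so the part that is odd in $S$ contributes nothing. Together with (D), this gives
$$0<W\le1/y,\qquad N\theta(y)=y\operatorname{Tr}W,\qquad W^{-1}=y+\eta(W).\tag{1}$$
The Hermitian matrices $c_\ell=W^{1/2}a_\ell W^{1/2}$ therefore satisfy
$$\sum_\ell c_\ell^2=1-yW\le1.\tag{2}$$

Let $w_1\ge\dots\ge w_N>0$ be the eigenvalues of $W$, with orthonormal eigenvectors $e_1,\dots,e_N$. Define the symmetric nonnegative arrays
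$$\alpha_{jk}=\sum_\ell|e_k^*a_\ell e_j|^2,\qquad B_{jk}=\sum_\ell|e_k^*c_\ell e_j|^2=\alpha_{jk}w_jw_k.$$
Note that $\sum_k\alpha_{jk}=e_j^*\eta(1)e_j\le K$. The diagonal entries of (2) read
$$yw_j+\sum_kB_{jk}=1\qquad(1\le j\le N).\tag{3}$$
Let $m=\sum_{j,k}B_{jk}$. Summing (3) over $j$ gives
$$m=N-N\theta(y),\qquad\text{that is,}\qquad N\theta(y)-d=r-m.\tag{4}$$

## 3. Proof of part 1

The first two steps adapt standard arguments from operator scaling [Gu, FSG]. In particular, the use of compactness over orthonormal bases goes back to Gurvits.

**Step 1: $m\le r$.** Take a null pair with $\dim U+\dim V=2N-r$. Let $P,Q$ be the orthogonal projections onto $(W^{-1/2}U)^\perp$ and $(W^{-1/2}V)^\perp$. Then $c_\ell=c_\ell P+Qc_\ell(1-P)$, and the two summands are orthogonal for the Hilbert–Schmidt inner product. By (2),
$$m=\sum_\ell\|c_\ell\|_{\rm HS}^2\le\sum_\ell\bigl(\|c_\ell P\|_{\rm HS}^2+\|Qc_\ell\|_{\rm HS}^2\bigr)\le\operatorname{Tr}P+\operatorname{Tr}Q=r.$$
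By (4), this is the lower bound in part 1.

**Step 2: there is $C$, independent of $y$, such that**
$$w_{d+1}w_{d+2}\cdots w_N\le C.\tag{5}$$
Let $d<p\le N$ and $q=N+d+1-p$. Regard $\sum_{j\le p,\,k\le q}\alpha_{jk}$ as a function of an arbitrary orthonormal basis $(e_j)$. It is continuous, and by Lemma 1 it never vanishes. The unitary group is compact, so this function is at least some $\gamma>0$, for all bases and all such $p$. Hence
$$\gamma\,w_pw_q\le\sum_{j\le p,\,k\le q}B_{jk}\le m\le N.$$
Multiplying over $p=d+1,\dots,N$ gives (5) with $C=(N/\gamma)^{r/2}$.

**Step 3: the upper bound, for any $C$ satisfying (5).** Now let $d\le p\le N$ and $q=N+d-p$. Add up the equations (3) for the rows $j>p$ of $B$ and, using symmetry, for the columns $k>q$. There are $(N-p)+(N-q)=r$ equations. An entry $B_{jk}$ is counted twice if $j>p$ and $k>q$, and at most once otherwise. Thus
$$r\le y\sum_{j>p}w_j+y\sum_{k>q}w_k+m+\sum_{j>p,\,k>q}B_{jk}.$$
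Put $T_p=y+K\sum_{j>p}w_j$. Since $B_{jk}\le Kw_jw_k$, we obtain
$$0\le K(r-m)\le T_pT_q.\tag{6}$$

Assume $y\le\sqrt K$. By (1), $W^{-1}\le y+K/y\le2K/y$, so $y\le2Kw_j$ for every $j$. Therefore
$$T_p\le(r+2)Kw_{p+1}\quad(d\le p<N),\qquad T_N=y.$$
Multiply (6) over $p=d,\dots,N$ and use (5):
$$\bigl(K(r-m)\bigr)^{r+1}\le(T_d\cdots T_N)^2\le\bigl((r+2)^rK^r\,Cy\bigr)^2.$$
Taking the $(r+1)$-th root and using (4) proves part 1. ∎

## 4. Proof of part 2

Assume that the $a_\ell$ have entries in $\mathbb Z[i]$. Then $K\ge1$, because some diagonal entry of $\eta(1)$ is a positive integer.

We redo Step 2, replacing compactness by the fact that a nonzero Gaussian integer has modulus at least $1$. The convex function in the proof is the canonical polygon of Stuhler [St] and Grayson [Gr], and comparing slopes is a standard argument in that subject. We need no results about it.

**Lemma 2.** *For every $y>0$ we have $w_{d+1}\cdots w_N\le1$.*

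*Proof.* Throughout this proof, $\mathbb C^N$ carries the inner product $\langle u,v\rangle=v^*W^{-1}u$, with norm $|\cdot|$. By (2), $\|c_\ell\|\le1$, which says that
$$|v^*a_\ell u|\le|u|\,|v|.\tag{7}$$

*The polygon.* Every submodule $L\subseteq\mathbb Z[i]^N$ is free. Let $D(L)$ be the Gram determinant of a basis $u_1,\dots,u_k$ of $L$, with $D(0)=1$. Then
$$D(L)=\xi^*(\wedge^kW^{-1})\,\xi,\qquad \xi=u_1\wedge\dots\wedge u_k.$$
The vector $\xi$ is nonzero and has coordinates in $\mathbb Z[i]$. The least eigenvalue of $\wedge^kW^{-1}$ is $(w_1\cdots w_k)^{-1}$. Hence $D$ attains a minimum $D_k$ on the submodules of rank $k$, and
$$\log D_k\ge-\log(w_1\cdots w_k),\quad\text{with equality for }k=N.\tag{8}$$

Let $f$ be the largest convex function on $[0,N]$ with $f(k)\le\log D_k$ for $k=0,\dots,N$. It is piecewise linear, with nondecreasing slopes $\nu_k=f(k)-f(k-1)$. The right side of (8) is a convex sequence in $k$, so it is at most $f(k)$. Consequently
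$$\nu_{d+1}+\dots+\nu_N=f(N)-f(d)\le-\log(w_{d+1}\cdots w_N).$$
It therefore suffices to prove
$$\nu_p+\nu_q\ge0\qquad\text{for }d<p\le N,\quad q=N+d+1-p,\tag{9}$$
and to sum over $p$.

*Proof of (9).* Let $p'\ge p$ be the right endpoint of the maximal linear piece of $f$ that contains $[p-1,p]$. It is a vertex of the polygon, so $f(p')=\log D(U)$ for a submodule $U$ of rank $p'$. Every submodule $U_0\subseteq U$ of corank $h$ satisfies
$$D(U)/D(U_0)\le e^{f(p')-f(p'-h)}\le e^{h\nu_p}.\tag{10}$$
Choose a submodule $V$ of rank at least $q$ in the same way, with $\nu_q$ in place of $\nu_p$.

The ranks of $U$ and $V$ add up to more than $N+d$. By Lemma 1, some form $\phi(u,v)=v^*a_\ell u$ has rank $h\ge1$ on $U\times V$. Its two kernels $U_0\subseteq U$ and $V_0\subseteq V$ have corank $h$, and the quotients are torsion-free. So bases of $U_0$ and $V_0$ extend to bases of $U$ and $V$, by vectors $u_1,\dots,u_h$ and $v_1,\dots,v_h$. The determinant of $(\phi(u_j,v_k))_{j,k}$ is a nonzero Gaussian integer.

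Replace each $u_j$ by its component orthogonal to $\mathbb CU_0$, and each $v_k$ by its component orthogonal to $\mathbb CV_0$. This does not change $\phi(u_j,v_k)$. The two new families have Gram determinants $D(U)/D(U_0)$ and $D(V)/D(V_0)$. In orthonormal bases of their spans, the matrix of $\phi$ is a contraction by (7), so its determinant has modulus at most $1$. Changing bases and using (10), we get
$$1\le\bigl|\det(\phi(u_j,v_k))\bigr|^2\le\frac{D(U)}{D(U_0)}\cdot\frac{D(V)}{D(V_0)}\le e^{h(\nu_p+\nu_q)}.$$
This proves (9). ∎

Thus part 1 holds with $C=1$. Since $w_j\le1/y$ and $K\ge1$, Lemma 2 also gives
$$2\log\det W\le d\log(K/y^2).\tag{11}$$

For a bound in the other direction, multiply (3) by $2\log w_j$ and sum over $j$. Since $B$ is symmetric,
$$2\log\det W=2\sum_jyw_j\log w_j+\sum_{j,k}B_{jk}\log(w_jw_k).$$
Apply $x\log x\ge-1/e$ to $x=yw_j$ and to $x=Kw_jw_k$:
$$yw_j\log w_j\ge yw_j\log\frac1y-\frac1e,\qquad B_{jk}\log(w_jw_k)\ge-B_{jk}\log K-\frac{\alpha_{jk}}{eK}.$$
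Now use $\sum_j yw_j=N\theta(y)$, $\sum_{j,k} B_{jk}=N-N\theta(y)$ and $\sum_{j,k}\alpha_{jk}\le NK$. This gives
$$2\log\det W\ge N\theta(y)\log(K/y^2)-N\log K-3N/e.\tag{12}$$
As $3/e<\log4$, the bounds (11) and (12) yield
$$\bigl(\theta(y)-d/N\bigr)\log(K/y^2)\le\log(4K),$$
which is the inequality in part 2. Finally, for $0<\delta\le1$,
$$\frac K{y_\delta^2}=\frac{(4eK)^{2/\delta}}{2\delta}\ge(4K)^{2/\delta}.$$
Hence $\theta(y_\delta)-d/N\le\delta/2$. ∎

## 5. Proof of part 3

We treat an arbitrary $b$ with $\operatorname{Im}b>0$, so that the subroutine [HMS, Algorithm 2] is also covered in full.

Convergence in (a) below was first proved in [HRS]. Our proof is a matrix form of the hyperbolic contraction argument used for vector equations in [AEK]. The short argument for (b) is the one in [HMS, Proposition B.6].

**Lemma 3.** *Let $\operatorname{Im}b\ge y>0$, and let $\Phi(u)=(b-\eta(u))^{-1}$ on $\mathbb H^-=\{u:\operatorname{Im}u<0\}$.*

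*(a) From any starting point in $\mathbb H^-$, the iterates of $\Phi$ converge geometrically to $G(b)$.*

*(b) If $u\in\mathbb H^-$, $0<\sigma<1$ and $\|b-u^{-1}-\eta(u)\|<\sigma y$, then $\|u-G(b)\|<\dfrac{\sigma}{(1-\sigma)y}$.*

*Proof.* (a) Put $I_u=-\operatorname{Im}u$ and $J_u=\operatorname{Im}(b-\eta(u))=\operatorname{Im}b+\eta(I_u)\ge y$. Then $\|\Phi(u)\|\le1/y$, and
$$I_{\Phi(u)}=\Phi(u)J_u\Phi(u)^*=\Phi(u)^*J_u\Phi(u)>0.$$
So $\Phi$ preserves $\mathbb H^-$, and the matrices $I_{\Phi(u)}^{-1/2}\Phi(u)J_u^{1/2}$ and $J_u^{1/2}\Phi(u)I_{\Phi(u)}^{-1/2}$ are unitary.

For $u,v\in\mathbb H^-$ of norm at most $1/y$, put
$$Z(u,v)=I_u^{-1/2}(u-v)I_v^{-1/2},\qquad R_{u,\ell}=J_u^{-1/2}a_\ell I_u^{1/2}.$$
Since $\eta(I_u)\le K/y\le(K/y^2)\operatorname{Im}b$, we have
$$\sum_\ell R_{u,\ell}R_{u,\ell}^*=J_u^{-1/2}\eta(I_u)J_u^{-1/2}\le\frac K{K+y^2},$$
and likewise for $v$. Now $\Phi(u)-\Phi(v)=\Phi(u)\,\eta(u-v)\,\Phi(v)$. Removing the two unitary factors and applying the Cauchy–Schwarz inequality gives
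$$\|Z(\Phi(u),\Phi(v))\|=\Bigl\|\sum_\ell R_{u,\ell}\,Z(u,v)\,R_{v,\ell}^*\Bigr\|\le\frac K{K+y^2}\,\|Z(u,v)\|.$$
Take $v=G(b)$, which is a fixed point by (D). After one step all iterates have norm at most $1/y$. Since $\|u-v\|\le\|Z(u,v)\|/y$, this proves (a).

(b) Put $b'=u^{-1}+\eta(u)$. Then $\|b'-b\|<\sigma y$, so $\operatorname{Im}b'\ge(1-\sigma)y$. The matrix $u$ is a fixed point of the iteration for $b'$, so $u=G(b')$ by (a). The resolvent identity gives
$$\|G(b')-G(b)\|\le\|(b'-S)^{-1}\|\,\|b-b'\|\,\|(b-S)^{-1}\|<\frac{\sigma}{(1-\sigma)y}.$$
This proves (b). ∎

Apply the lemma with $y=y_{1/(2N)}$, $b=iy$ and $\sigma=1/(4N+1)$. The residual of the $k$-th iterate $u_k$ is
$$b-u_k^{-1}-\eta(u_k)=\eta(u_{k-1}-u_k).$$
It tends to zero by (a), so the algorithm terminates. By (b),
$$|\tilde\theta-\theta(y)|<\frac\sigma{1-\sigma}=\frac1{4N}.$$
By parts 1 and 2, $0\le N\theta(y)-d\le\frac14$. Hence $-\frac14<N\tilde\theta-d<\frac12$. This completes the proof of the Theorem, and so of Theorems A and B. ∎

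## 6. The determinant bound as a consequence

The proof in [HMS] depends on the bound $\exp\int\log|t|\,d\mu\ge e^{-1/2}$ for full integer pencils, proved in [MS]. We did not need it, but it follows from Lemma 2. So does the extension to non-full pencils asked for in [HMS, Section 2].

**Corollary.** *If the Hermitian matrices $a_\ell$ have entries in $\mathbb Z[i]$, then*
$$\int_{t\ne0}\log|t|\,d\mu(t)\ge-\frac r{2N}.$$

*Proof.* We use the following identity, which is a special case of one in [K3]:
$$\frac N2\int\log(t^2+y^2)\,d\mu(t)=-\log\det W-\frac m2.$$
To check it, differentiate in $y$. The left side has derivative $\operatorname{Tr}W$. By (1) and $m=\operatorname{Tr}(W\eta(W))$,
$$(-\log\det W)'=\operatorname{Tr}\bigl(W(1+\eta(W'))\bigr)=\operatorname{Tr}W+m'/2.$$
So the two sides have the same derivative. Both equal $N\log y+o(1)$ as $y\to\infty$, which proves the identity.

The atom at zero contributes $d\log y$ to the left side. On the right, $-\log\det W\ge d\log y$ by Lemma 2, and $m\le r$ by Step 1. Hence
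$$\frac N2\int_{t\ne0}\log(t^2+y^2)\,d\mu(t)\ge-\frac r2.$$
Let $y\downarrow0$ and use monotone convergence. ∎
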